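\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]

\newcommand{\bpf}{\noindent{\bf Proof:\ \ }}
\newcommand{\epf}{\mbox{}\hfill $\Box$\par\medskip}

\begin{document}

\title{\bf A short proof that a planar piecewise linear system with two nodes has at most two limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Liu proved, with computer assistance, that a planar piecewise linear system with two nodes and a straight separation line has at most two crossing limit cycles, counted with multiplicity. We give a short proof by hand. Each Poincar\'e half map solves a simple second order equation, and a comparison of two solutions shows that the successor function is constant or has at most one critical point, which is nondegenerate. The same bound follows for every system in which neither subsystem has a focus or a center in its own closed half plane.
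\end{abstract}

\section{Introduction and statement of the main results}

The second part of Hilbert's 16th problem asks for the number of limit cycles of a planar polynomial system. Its simplest piecewise smooth version concerns the system
\begin{equation}\label{GE}
\dot{\mathbf{x}}=
\begin{cases}
\mathbf{A}^-\mathbf{x}+\mathbf{b}^-, & x<0,\\
\mathbf{A}^+\mathbf{x}+\mathbf{b}^+, & x>0,
\end{cases}
\end{equation}
with $\mathbf{x}=(x,y)^T$, real $2\times2$ matrices $\mathbf{A}^\pm=(a_{ij}^\pm)$ and $\mathbf{b}^\pm\in\mathbb{R}^2$. All periodic orbits in this paper are crossing ones: they meet the line $x=0$, and only at points where both vector fields cross it transversally in the same direction. A limit cycle is an isolated periodic orbit, and its multiplicity is that of the corresponding fixed point of the return map.

System \eqref{GE} has at most one limit cycle when it is continuous \cite{FPRT}, and more generally when it has no sliding set \cite{CFNsewing}. Without such a hypothesis three limit cycles can occur \cite{LP}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFNbound} obtained the general upper bound eight, and a recent preprint of Xu and Yu \cite{XY} lowers it to three.

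We say that \eqref{GE} is of $NN$ type if each of $\mathbf{A}^\pm$ has two distinct real eigenvalues of the same sign. Huan and Yang \cite{HY} found systems of this type with two limit cycles, and Chen and Liu \cite{CL} proved that there cannot be more.

\begin{Theorem}[Chen and Liu]\label{main}
If system \eqref{GE} is of $NN$ type, then it has at most two limit cycles, counted with multiplicity.
\end{Theorem}

The proof in \cite{CL} determines the sign of the second derivative of the successor function at a multiple limit cycle by means of resultants and real root isolation in Maple. It then continues the cycles with respect to a parameter, and uses the results of \cite{HY} for several cases. Arakaki and Panazzolo \cite{AP} have since shown analytically, for diagonalizable nodes and for saddles, that each limit cycle has multiplicity at most two. Their theorem does not bound the number of cycles.

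Our purpose is to give a short proof of Theorem \ref{main}. It needs no machine computation, no continuation and no earlier bound on limit cycles. With one more paragraph it gives the following result.

\begin{Theorem}\label{general}
Suppose that neither subsystem of \eqref{GE} has a focus or a center in the closure of its own half plane; this holds, for instance, if all eigenvalues of $\mathbf{A}^\pm$ are real. Then \eqref{GE} has at most two limit cycles, counted with multiplicity.
\end{Theorem}

The plan of showing that the second derivative has one sign at all multiple cycles comes from \cite{CL}, and the first order equation of a half map comes from \cite{CF,CFGN}. The closest work in method is \cite{XY}. There a half map is described by the half length and the midpoint of the chord it cuts on $x=0$, and its third derivative is expressed, without parameters, by a formula that is monotone in the midpoint. We use both ideas. Xu and Yu compare the two half maps at equal slopes and bound the number of critical points of the successor function by two, which leaves room for three cycles even in the $NN$ case. The step added here is Theorem \ref{compare}. We compare the half maps at equal chord lengths, through a quantity whose derivative is monotone in both the midpoint and the slope, and we run the comparison backwards until the chords shrink to a point. This leaves only one critical point, and it also controls multiplicities.

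Section \ref{s2} derives the equation of a half map and defines the successor function. Section \ref{s3} states the comparison theorem and deduces Theorems \ref{main} and \ref{general} from it. The comparison theorem is proved in Section \ref{s4}, and Section \ref{s5} comments on the scope of the argument.

\section{Preliminaries}\label{s2}

We use the canonical form of Freire, Ponce and Torres \cite{FPT}. If \eqref{GE} has a periodic orbit, then $a_{12}^-a_{12}^+>0$. In that case a homeomorphism that maps each closed half plane affinely onto itself transforms \eqref{GE} into
\begin{equation}\label{CF}
\begin{cases}\dot x=T_Lx-y,\\ \dot y=D_Lx-a_L,\end{cases} x<0,
\qquad\qquad
\begin{cases}\dot x=T_Rx-y+b,\\ \dot y=D_Rx-a_R,\end{cases} x>0,
\end{equation}
where $T_L,T_R$ and $D_L,D_R$ are the traces and determinants of $\mathbf{A}^-,\mathbf{A}^+$.

The change $(x,y,t)\mapsto(-x,y-b,-t)$ turns the right subsystem into a left one with parameters $(-T_R,D_R,-a_R)$. It is therefore enough to study
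\begin{equation}\label{sub}
\dot x=Tx-y,\qquad \dot y=Dx-a.
\end{equation}
By an \emph{arc} of \eqref{sub} we mean a piece of orbit that goes through $x<0$ from a point $(0,y_0)$ with $y_0>0$ to a point $(0,y_1)$ with $y_1<0$.

\begin{Proposition}\label{positive}
If \eqref{sub} has a real eigenvalue $\lambda$ and an arc, then $a>0$.
\end{Proposition}
\bpf
Along the arc, $e^{-\lambda t}(y-\lambda x)$ passes from a positive to a negative value. Since $\lambda^2-T\lambda+D=0$, its derivative is $-ae^{-\lambda t}$.
\epf

So a system of $NN$ type with a periodic orbit has $a_L>0>a_R$. Multiplying $x$ and $t$ in \eqref{sub} by $a>0$ replaces $(T,D,a)$ by $(T/a,D/a^2,1)$ and does not move the ends of the arcs. Hence we work from now on under the following assumption.

\begin{Assumption}\label{ass}
In system \eqref{CF}, $a_L=1$ and $a_R=-1$. In system \eqref{sub}, $a=1$.
\end{Assumption}

\subsection{The Poincar\'e half map}

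The half map of \eqref{sub} is $P(y_0)=y_1$. The next proposition is known \cite{CF,CFGN}. We include a proof, which for $(ii)$ and $(iii)$ follows \cite{XY}.

\begin{Proposition}\label{half}
Let $W(y)=1-Ty+Dy^2$.
\begin{description}
\item $(i)$ The domain of $P$ is an interval $(0,y^*)$ with $0<y^*\le\infty$. The map $P$ is analytic, and $P(0^+)=0$.
\item $(ii)$ $W(y_0)>0$, $W(y_1)>0$ and $P'(y_0)=\dfrac{y_0W(y_1)}{y_1W(y_0)}<0$.
\item $(iii)$ $y_1^2-y_0^2$ has the sign of $T$, and vanishes if $T=0$.
\end{description}
\end{Proposition}
\bpf
$(i)$ At the origin $\dot x=0$ and $\ddot x=1$. Thus $P$ is defined for small $y_0>0$, $P(0^+)=0$, and no orbit reaches the origin from $x<0$. By transversality, the domain is open and $P$ is analytic. An arc and its chord bound a compact region, which contains no equilibrium. Indeed, an equilibrium satisfies $Dx=1$, so one in this region would be a saddle, and one of its invariant lines would cross the arc. By the Poincar\'e--Bendixson theorem, every orbit that enters the region through the chord returns to the chord. So the domain is an interval.

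$(ii)$ Let $z(t)$, $0\le t\le\tau$, be the arc. The vectors $\dot z$, $\ddot z$ and $\partial z/\partial y_0$ solve the homogeneous part of \eqref{sub}. At $t=0$ and $t=\tau$, the determinant $\det(\dot z,\ddot z)$ equals $W(y_0)$ and $W(y_1)$, while $\det(\dot z,\partial z/\partial y_0)$ equals $-y_0$ and $-y_1P'(y_0)$. Liouville's formula gives
\[
W(y_1)=e^{T\tau}W(y_0),\qquad y_1P'(y_0)=e^{T\tau}y_0 .
\]
If $W(y_0)=0$, then $\det(\dot z,\ddot z)\equiv0$ and the arc is a straight segment, which is impossible. As $W(0)=1$, we get $W>0$ on $(0,y^*)$, and $(ii)$ follows.

$(iii)$ The derivative of $\dot x^2+Dx^2-2x$ is $2T\dot x^2$. Hence $y_1^2-y_0^2=2T\int_0^\tau\dot x^2\,dt$.
\epf

Now introduce the coordinates $h$ and $m$, and the abbreviation $q$, by
\[
y_0=h-m,\qquad y_1=-h-m,\qquad q=-y_0y_1=h^2-m^2 .
\]
Thus $h$ is half the length of the chord and $-m$ is its midpoint. Since $P'<0$ and $P(0^+)=0$, the graph of $P$ becomes the graph of an analytic function $m(h)$ on an interval $(0,H)$. From here on a prime on a function of $h$ denotes $d/dh$, and we write $s=m'$. The inequalities $y_0>0>y_1$ and $y_0'>0>y_1'$ say that $|m|<h$ and $|s|<1$.

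\begin{Proposition}\label{ode}
We have $1+Dq>0$ and
\begin{equation}\label{E}
m''=\frac{2m\,(1-s^2)}{q\,(1+Dq)} .
\end{equation}
Both $m$ and $m''$ have the sign of $T$.
\end{Proposition}
\bpf
Let $U(y)=W(y)/y=1/y-T+Dy$. By Proposition \ref{half}$(ii)$, $U(y_0)>0>U(y_1)$, and $(y_0',y_1')$ is proportional to $(U(y_0),U(y_1))$. Since $y_0'-y_1'=2$ and $U(y_0)-U(y_1)=2h(D+1/q)$, we get $1+Dq>0$ and
\begin{equation}\label{first}
y_0'=1-s=\frac{U(y_0)}{h(D+1/q)},\qquad y_1'=-1-s=\frac{U(y_1)}{h(D+1/q)} .
\end{equation}
Take the logarithmic derivative of $(1+s)/(1-s)=-U(y_1)/U(y_0)$. By \eqref{first} and $dU/dy=D-y^{-2}$,
\[
\frac{2s'}{1-s^2}=\frac{y_0^{-2}-y_1^{-2}}{h(D+1/q)}=\frac{4m}{q(1+Dq)},
\]
because $y_1^2-y_0^2=4hm$. This is \eqref{E}. The signs follow from Proposition \ref{half}$(iii)$.
\epf

We call a solution of \eqref{E} on an interval $(0,H)$ a \emph{profile} with parameter $D$ if
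\[
0<m<h,\qquad 0<s<1,\qquad 1+Dq>0 .
\]
When $T\ne0$, the function $|m|$ obtained from the half map is a profile. Indeed, \eqref{E} is invariant under $m\mapsto-m$, and $|m|$ is positive, strictly convex and tends to $0$ with $h$, so that $|m|'>|m|/h>0$.

\subsection{The successor function}

Let $m_L$ and $m_R$ be the functions $m$ for the parameters $(T_L,D_L)$ and $(-T_R,D_R)$, and let $(0,H)$ be the intersection of their domains. Let $P_L$ and $P_R$ be the left and right half maps of \eqref{CF}, both in forward time. The return map $P_R\circ P_L$ is increasing, so all its periodic points are fixed points. Thus periodic orbits correspond to intersections of the graphs of $P_L$ and $P_R^{-1}$, and the multiplicity of a limit cycle is the intersection multiplicity of these curves, which does not depend on the coordinates.

In the coordinates $(h,m)$ the two curves are $m=m_L(h)$ and $m=m_R(h)-b$. Therefore the limit cycles correspond, with their multiplicities, to the isolated zeros of the successor function
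\begin{equation}\label{d}
d(h)=m_L(h)-m_R(h)+b,\qquad 0<h<H .
\end{equation}

\section{The multiplicity and number of limit cycles}\label{s3}

The count rests on the following property of profiles, which is proved in Section \ref{s4}.

\begin{Theorem}\label{compare}
Let $m_1$ and $m_2$ be profiles on $(0,H)$, with arbitrary parameters. If $m_1(h_0)>m_2(h_0)$ and $m_1'(h_0)=m_2'(h_0)$, then $m_1''(h_0)<m_2''(h_0)$.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{main}:\ \ }
Besides Assumption \ref{ass}, we use only that $\max\{D_L,D_R\}\ge0$. If $d$ is constant, there is no limit cycle, so suppose that it is not. By Rolle's theorem it suffices to show that $d'$ has at most one zero, counted with multiplicity.

Let $T_LT_R\ge0$. The traces are not both zero, since then $d\equiv b$. By Proposition \ref{ode}, $d''$ has everywhere the sign of $T_L+T_R\neq0$, and we are done.

Let $T_LT_R<0$. Then $m_L$ and $m_R$ have the same sign. Denote the profiles $|m_L|$ and $|m_R|$ by $m_1$ and $m_2$, numbered so that their parameters satisfy $D_1\ge D_2$; thus $D_1\ge0$. Put $\delta=m_1-m_2$, so that $d=b\pm\delta$. We claim that $\delta''<0$ at every zero $h_0$ of $\delta'$.

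If $m_1>m_2$ at $h_0$, this is Theorem \ref{compare}. If $m_1\le m_2$ at $h_0$, then at this point $q_1\ge q_2$, and hence
\begin{equation}\label{mu}
D_1q_1\ge D_2q_2 .
\end{equation}
Now \eqref{E} gives $m_1''(h_0)\le m_2''(h_0)$, with equality only if $m_1(h_0)=m_2(h_0)$ and $D_1=D_2$. In that event $m_1$ and $m_2$ would solve the same initial value problem, and $d$ would be constant. This proves the claim.

The zeros of $\delta'$ are therefore simple. There is at most one, because $\delta''$ would have opposite signs at two consecutive simple zeros.
\epf

\noindent{\bf Proof of Theorem \ref{general}:\ \ }
We may suppose that there is a periodic orbit. Then $a_L>0>a_R$ in \eqref{CF}. For a subsystem with real eigenvalues this is Proposition \ref{positive}. For one with nonreal eigenvalues it is the hypothesis, since $D>0$ and the equilibrium has abscissa $a/D$. So we can rescale to obtain Assumption \ref{ass}, and the preceding proof applies unless $D_L,D_R<0$ and $T_LT_R<0$.

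In this case, number the profiles so that the absolute values $T_1,T_2$ of the traces satisfy $T_1\ge T_2$. The numbering was used only to obtain \eqref{mu} at a point where $s_1=s_2=s$ and $m_1\le m_2$, so we check \eqref{mu} again. Adding the two equations in \eqref{first} gives $T_iq_i=hs+m_i+D_iq_i(hs-m_i)$. Hence
\[
0\le T_1q_1-T_2q_2=(D_1q_1-D_2q_2)(hs-m_1)-(m_2-m_1)(1-D_2q_2).
\]
Here $1-D_2q_2>0$, and $hs>m_1$ by convexity. So \eqref{mu} holds.
\epf

\section{Proof of Theorem \texorpdfstring{\ref{compare}}{3.1}}\label{s4}

Step 1. We eliminate the parameter. For a profile $m$, define
\[
\rho=\frac{s(1-s^2)}{s'}=\frac{s\,q^2}{2m}\Big(D+\frac1q\Big)>0,
\]
where the second expression comes from \eqref{E}. Differentiating that expression gives
\[
\rho'=\rho\Big(\frac{s'}{s}+\frac{2q'}{q}-\frac sm\Big)-\frac{s\,q'}{2m}.
\]
Since $\rho s'/s=1-s^2$ and $q'=2(h-ms)$, this becomes
\begin{equation}\label{rho}
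\rho'=\Phi(h,m,s,\rho):=1-\frac{hs}{m}+\rho\Big(\frac{4(h-ms)}{h^2-m^2}-\frac sm\Big).
\end{equation}
The function $\Phi$ is the same for all profiles. In the region $0<m<h$, $0<s<1$, $\rho>0$ it is visibly decreasing in $s$. It is also strictly increasing in $m$, because the coefficient of $\rho$ equals
\[
(1-s)\,\frac{4h}{h^2-m^2}+s\,\Big(\frac4{h+m}-\frac1m\Big),
\]
and the last bracket has derivative $m^{-2}-4(h+m)^{-2}>0$ with respect to $m$. Consequently, for two profiles at the same value of $h$,
\begin{equation}\label{cross}
m_1>m_2,\quad s_1\le s_2,\quad \rho_1=\rho_2\qquad\Longrightarrow\qquad \rho_1'>\rho_2' .
\end{equation}

Step 2. We apply the classical comparison argument for monotone systems \cite{Kamke} in the direction of decreasing $h$. Suppose that the theorem fails. Then at $h_0$ we have $m_1>m_2$, $s_1=s_2$ and $\rho_1\le\rho_2$. It follows that $\rho_1<\rho_2$ immediately to the left of $h_0$: by continuity if $\rho_1(h_0)<\rho_2(h_0)$, and by \eqref{cross} otherwise. Let $(h_1,h_0)$, with $h_1\ge0$, be the largest interval ending at $h_0$ on which $\rho_1<\rho_2$.

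The function $g(s)=\log\big(s/\sqrt{1-s^2}\,\big)$ is increasing on $(0,1)$, and on $(h_1,h_0)$ we have
\[
\big(g(s_1)-g(s_2)\big)'=\frac1{\rho_1}-\frac1{\rho_2}>0 .
\]
As $s_1=s_2$ at $h_0$, this gives $s_1<s_2$ on $(h_1,h_0)$. Therefore
\[
m_1(h)-m_2(h)>m_1(h_0)-m_2(h_0)>0\qquad\text{for } h_1<h<h_0 .
\]
Both profiles tend to $0$ with $h$, so $h_1>0$. At $h_1$ we then have $m_1>m_2$, $s_1\le s_2$ and, by maximality, $\rho_1=\rho_2$. By \eqref{cross}, $\rho_1>\rho_2$ immediately to the right of $h_1$, a contradiction.
\epf

\section{Discussion}\label{s5}

Equation \eqref{E} does not contain the trace, and equation \eqref{rho} contains no parameter at all. For this reason the type of the equilibria plays almost no role. In particular, Theorem \ref{general} covers the saddle--saddle, saddle--node, saddle--improper node and node--improper node cases, which were proposed for further study in \cite{CL}, and it contains the multiplicity bound of \cite[Theorem A]{AP}. The examples in \cite{HY} show that the number two cannot be lowered in either of our main theorems.

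The argument does depend on the fact that the arcs shrink to a point, which is what excludes $h_1=0$ in Step 2. This fails when a subsystem has a focus inside its own half plane. Three limit cycles are then possible \cite{LP}, and for the upper bound in that situation we refer to \cite{XY}.

\end{document}
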